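\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{para}[theorem]{}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\indeg}{indeg}
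\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[Vasconcelos invariants, linear powers and regularity]{Vasconcelos invariants of powers of ideals: the linear powers conjecture and the comparison with regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a polynomial ring in $n$ variables over a field. Ficarra conjectured that if $I$ is a monomial ideal generated in degree $d$, all of whose powers have linear resolutions, then the Vasconcelos invariant $v(R/I^k)$ equals $dk-1$ for every $k\ge1$. We disprove this over every field, by a squarefree cubic ideal built from two block designs. On the other hand, we prove the conjectured formula for all $k\ge n-1$, assuming only that $I$ is linearly presented. For a linearly presented ideal which need not be monomial, we show that $v(R/I^k)<\reg(I^k)$ for all $k\gg0$. Ficarra and Sgroi asked whether the last inequality holds for every homogeneous ideal. The answer is negative: for each $c\ge0$, we construct a monomial ideal with $v(R/I^k)=\reg(I^k)+c$ for every $k\ge1$.
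\end{abstract}
\maketitle

\section{Introduction}

Let $I$ be a proper homogeneous ideal of a polynomial ring $R$ over a field. The least degree of a form $f$ such that $(I:_Rf)$ is prime is called the Vasconcelos invariant, or $v$-number, of $I$. It was introduced in \cite{CSTPV} for the study of minimum distances of evaluation codes. We denote it by $v(R/I)$, following \cite{FG1}, where the notion is defined for every finitely generated graded module:
\[
v(M):=\inf\{l\in\Z : \ann_R(z) \text{ is prime for some } z\in M_l\}.
\]
Much of the work on this invariant compares it with the Castelnuovo--Mumford regularity. The inequality $v(R/I)<\reg(I)$ holds for finite sets of points \cite{CSTPV} and for many classes of monomial ideals \cite{JV,SS}. However, Civan \cite{Ci} showed that $v(R/I)-\reg(I)$ can be arbitrarily large for edge ideals.

Both invariants behave better on large powers. By Cutkosky--Herzog--Trung \cite{CHT} and Kodiyalam \cite{Ko}, $\reg(I^k)$ is eventually linear in $k$, with slope at least the initial degree $\indeg(I)$. Conca \cite{Co} and Ficarra--Sgroi \cite{FS} proved that $v(R/I^k)$ is eventually linear too, and its slope is exactly $\indeg(I)$ by \cite{FS}. Fiorindo--Ghosh extended this to modules \cite{FG1} and to products of powers of several ideals \cite{FG2}. These theorems do not identify the constant term, which is the subject of the following two problems. Recall that $I$ has \emph{linear powers} if $I^k$ has a linear resolution for every $k\ge1$.

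\begin{conjecture}[Ficarra \cite{Fi}]\label{conj}
If $I$ is a monomial ideal generated in degree $d$ with linear powers, then $v(R/I^k)=dk-1$ for all $k\ge1$.
\end{conjecture}

\begin{question}[Ficarra--Sgroi \cite{FS}]\label{ques}
Does every nonzero proper homogeneous ideal $I$ of $R$ satisfy $v(R/I^k)<\reg(I^k)$ for all $k\gg0$?
\end{question}

Conjecture~\ref{conj} is proved in \cite{Fi} when $R/I$ has depth zero, and for edge ideals, polymatroidal ideals and Hibi ideals. Biswas--Mandal--Saha \cite{BMS} proposed an extension to homogeneous ideals and settled more cases, including all monomial ideals generated in degree two. It is also noted in \cite{Fi} that a linear resolution of $I$ alone is not enough. The example there is the ideal of the six-vertex real projective plane, whose square has no linear resolution. Question~\ref{ques} has a positive answer whenever the two slopes differ. For recent computations and comparisons in special families, see \cite{Fi2,GS,MP}. To our knowledge, both problems have remained open. The aim of this article is to settle them.

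\begin{setup}\label{setup}
Let $K$ be a field, and $R=K[x_1,\dots,x_n]$ a standard graded polynomial ring with homogeneous maximal ideal $\fm$. Set $V:=\{1,\dots,n\}$. For $a\in\Z^n$ and $F\subseteq V$, denote $a(F):=\sum_{p\in F}a_p$, $|a|:=a(V)$ and $P_F:=(x_p:p\notin F)$. An ideal is \emph{linearly presented} if it is generated by forms of one degree, and the syzygies of its minimal generators are generated by linear ones.
\end{setup}

Our first result disproves Conjecture~\ref{conj}, and hence its extension in \cite{BMS}, in the least possible degree.

\begin{theorem}\label{thm:counter}
With {\rm Setup~\ref{setup}}, let $n=19$. There is a squarefree monomial ideal $I$ generated in degree $3$ which has linear powers over every field $K$, and satisfies
\[
v(R/I)=3\quad\text{and}\quad v(R/I^k)=3k-1\ \text{ for all }k\ge2 .
\]
\end{theorem}

Nine variables suffice if $\chr K\ne2$, see Example~\ref{ex:nine}. The next theorem shows that the conjecture can only fail for small powers.

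\begin{theorem}\label{thm:eventual}
With {\rm Setup~\ref{setup}}, let $I\neq0$ be a linearly presented ideal generated in degree $d\ge1$. Then the following hold.
\begin{enumerate}[\rm (1)]
\item $v(R/I^k)\le dk-1<\reg(I^k)$ for all $k\gg0$.
\item If $I$ is monomial, then $v(R/I^k)=dk-1$ for all $k\ge\max\{n-1,1\}$.
\end{enumerate}
\end{theorem}

In view of these two theorems, one might expect that any excess of the $v$-number over the regularity disappears in high powers. In fact, an arbitrarily large excess can persist in every power. This answers Question~\ref{ques} in the negative.

\begin{theorem}\label{thm:gap}
For every field $K$ and every $s\ge1$, there is a monomial ideal $J$ in a polynomial ring $R$ over $K$ such that
\[
v(R/J^k)=2k+8s-2\quad\text{and}\quad\reg(J^k)=2k+7s-1\quad\text{for all }k\ge1 .
\]
In particular, $v(R/J^k)-\reg(J^k)=s-1$ for all $k\ge 1$.
\end{theorem}

The approach to Theorems~\ref{thm:eventual}.(1) and \ref{thm:gap} comes from \cite[Thms.~1.5 and 3.3]{FG2}. There the $v$-number of $R/I^{k+1}$ is read from the component $I^k/I^{k+1}$ of the associated graded ring, and the slope is found by multiplying these components by a generator of least degree. We use the same device to reach the constant term. For Theorem~\ref{thm:eventual}.(1), we invert all forms of least degree in all powers of $I$, and bound the constant term by the $v$-number of a single module. For Theorem~\ref{thm:gap}, we make the multiplication injective, and arrange that the ideal of Theorem~\ref{thm:counter} occurs in every component without being raised to a power. The proof of Theorem~\ref{thm:counter} itself is combinatorial. It rests on theorems of Edmonds \cite{Ed} and Takayama \cite{Ta}.

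The article is organized as follows. Section~\ref{sec:prelim} collects the tools that we need. Theorems~\ref{thm:counter}, \ref{thm:eventual} and \ref{thm:gap} are proved in Section~\ref{sec:proofs}, in this order. In Section~\ref{sec:examples}, we give smaller counterexamples in characteristic different from two, examine the hypotheses of Theorem~\ref{thm:eventual}, and indicate what our results leave open.

\section{Preliminaries on $v$-numbers, degree complexes and matroids}\label{sec:prelim}

We work under Setup~\ref{setup}. The facts in the first lemma are well known for cyclic modules, cf.~\cite{FM,JV,SS}. We include the short proofs.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[\rm (1)]
\item If $M\ne0$ is a finitely generated $\Z^n$-graded $R$-module, then $v(M)$ is attained by a $\Z^n$-homogeneous element.
\item If $\fa$ is a nonzero proper monomial ideal, then $v(R/\fa)\ge\indeg(\fa)-1$.
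\item If $I_\Delta$ is the Stanley--Reisner ideal of a simplicial complex $\Delta$, then $v(R/I_\Delta)$ is the least cardinality of a face lying in exactly one facet.
\item If $\fa$ and $\fb$ are nonzero proper monomial ideals in disjoint sets of variables, then
\[
v(R/\fa\fb)=\min\{v(R/\fa)+\indeg(\fb),\ v(R/\fb)+\indeg(\fa)\}.
\]
\item Let $M$ and $M'$ be nonzero quotients of monomial ideals by monomial subideals in polynomial rings $R$ and $R'$ respectively. Then, over $R\otimes_KR'$, one has $v(M\otimes_KM')=v(M)+v(M')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $z\in M_l$ have prime annihilator $\fp$. As an associated prime of $M$, the ideal $\fp$ is generated by variables. So it kills each $\Z^n$-homogeneous component $z_c$ of $z$. Hence $\fp=\bigcap_c\ann_R(z_c)$, and $\fp=\ann_R(z_c)$ for some $c$.

(2) A prime $(\fa:u)$ is nonzero, and hence contains a variable.

(3) For a monomial $u$, the ideal $(I_\Delta:u)$ is the intersection of the $P_F$ over the facets $F\supseteq\supp(u)$. Now use (1).

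(4) For a monomial $u$, we have $(\fa\fb:u)=(\fa:u)\cap(\fb:u)$. These two ideals are nonzero and are generated in disjoint sets of variables. So their intersection is prime if and only if one of them is prime and the other is $R$.

(5) Up to a scalar, a multihomogeneous element of $M\otimes_KM'$ is $u\otimes u'$ for monomials $u$ and $u'$. Its annihilator is generated by the monomial ideals $\ann_R(u)$ and $\ann_{R'}(u')$, and is prime exactly when both of them are.
\end{proof}

The next lemma is the comparison in \cite[Thm.~1.5.(3)]{FG2}, in a situation where it holds for all powers.

\begin{lemma}\label{lem:strand}
Let $I$ be a nonzero proper homogeneous ideal. Suppose that some $f\in I$ satisfies $(I^{k+1}:f)=I^k$ for all $k\ge0$. Then $v(R/I^{k+1})=v(I^k/I^{k+1})$ for all $k\ge0$.
\end{lemma}

\begin{proof}
If $(I^{k+1}:g)$ is prime, then it contains $I$, and so $g\in(I^{k+1}:f)=I^k$. Thus every element of $R/I^{k+1}$ with prime annihilator lies in the submodule $I^k/I^{k+1}$.
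\end{proof}

\begin{para}\label{para:takayama}
Recall that $\reg(M)=\max\{i+l:H^i_\fm(M)_l\ne0\}$. For a monomial ideal $\fa$ and $b\in\N^n$, the \emph{degree complex} is
\[
\Delta_b(\fa):=\{F\subseteq V: x^b\notin\fa R[x_p^{-1}:p\in F]\}.
\]
Let $a\in\Z^n$. Set $G:=\{p:a_p<0\}$, and let $b$ be obtained from $a$ by replacing the negative entries by $0$. Takayama's formula \cite[Thm.~1]{Ta} (see also \cite[Sec.~1]{MT}) states that
\[
\dim_KH^i_\fm(R/\fa)_a=\dim_K\widetilde H_{i-|G|-1}\big(\lk_{\Delta_b(\fa)}G;K\big).
\]
Here the link is the void complex, which has no homology, if $G\notin\Delta_b(\fa)$.
\end{para}

\begin{para}\label{para:edmonds}
Consider a matroid on $V$ with rank function $r$, and let $a\in\N^n$ and $k\ge1$. There exist bases $T_1,\dots,T_k$ such that each $p\in V$ lies in at most $a_p$ of them if and only if
\[
a(V\smallsetminus F)\ge k\,(r(V)-r(F))\quad\text{for every flat }F.
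\]
This is Edmonds' base packing theorem \cite{Ed}, applied after replacing each $p$ by $a_p$ parallel elements.
\end{para}

\section{Proofs of the main results}\label{sec:proofs}

By Lemma~\ref{lem:basic}.(3), a complex in which every pair of vertices lies in two facets has $v$-number at least $3$. We obtain such complexes by superposing two designs.

\begin{setup}\label{setup:design}
With Setup~\ref{setup}, let $n\ge3$. Let $\cL$ and $\cT$ be families of subsets of $V$ with the following properties.
\begin{enumerate}[\rm (a)]
\item The members of $\cL$, called \emph{lines}, have at least three points. The members of $\cT$ have exactly three points.
\item Any two distinct points lie in exactly one line and in exactly one member of $\cT$.
\item No member of $\cT$ is \emph{collinear}, i.e., contained in a line.
\end{enumerate}
The members of $\cL\cup\cT$ are called \emph{blocks}. Two distinct blocks share at most two points, and at most one if they belong to the same family. Let $\Delta$ be the simplicial complex whose facets are the blocks. Let $I$ be generated by the monomials $x_px_qx_r$, where $\{p,q,r\}$ runs over the three-element sets contained in no block.
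\end{setup}

\begin{lemma}\label{lem:powers}
With {\rm Setup~\ref{setup:design}}, for every $k\ge1$,
\[
I^k=\fm^{3k}\cap\bigcap_{p\in V}P_{\{p\}}^{2k}\cap\bigcap_{B\in\cL\cup\cT}P_B^{k}.
\]
In particular, $I=I_\Delta$.
\end{lemma}

\begin{proof}
Each generator of $I$ lies in $\fm^3$, $P_{\{p\}}^2$ and $P_B$, which gives one inclusion. Conversely, let $x^a$ belong to the right-hand side. The non-collinear triples are the bases of a matroid of rank $3$, whose proper flats are the empty set, the points and the lines. By \ref{para:edmonds}, there are non-collinear triples $T_1,\dots,T_k$ such that each $p$ lies in at most $a_p$ of them. Choose them so that the number of indices $i$ with $T_i\in\cT$ is minimal. It suffices to show that this number is zero.

Suppose that $U:=T_1\in\cT$. Note that a triple sharing exactly two points with $U$ is not in $\cT$. Assume first that some $p\notin U$ lies in fewer than $a_p$ of the $T_i$. The point $p$ is on at most one of the three lines spanned by pairs in $U$. So we may replace one point of $T_1$ by $p$ and obtain a non-collinear triple outside $\cT$, against minimality. Therefore
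\[
\sum_{i=1}^k|T_i\smallsetminus U|=a(V\smallsetminus U)\ge k .
\]
The first summand is zero, so some $T:=T_i$ has $|T\smallsetminus U|\ge2$. We replace $U$ and $T$ by two triples which lie in no block and use the same points with the same multiplicities. This again contradicts minimality.

{\it Case 1: $U=\{p,q_1,q_2\}$ and $T=\{p,r_1,r_2\}$.} Consider the two pairs
\[
\{p,q_1,r_1\},\ \{p,q_2,r_2\}\qquad\text{and}\qquad\{p,q_1,r_2\},\ \{p,q_2,r_1\}.
\]
None of these triples is in $\cT$. If each pair contained a collinear triple, then those two triples would share two points and lie on one line. That line would contain $U$ or $T$, which is impossible. So one of the pairs is as required.

{\it Case 2: $U\cap T=\emptyset$.} Set $W:=U\cup T$. A family of triples in $W$ that pairwise share at most one point has at most four members, since each of the six points lies in at most two of them. Thus $W$ contains at most four members of $\cT$. A line meets $W$ in at most four points, as $U$ and $T$ are not collinear. If no line meets $W$ in four points, then $W$ contains at most four collinear triples. If some line $B$ does, then every collinear triple in $W$ which is not inside $B$ contains both points of $W\smallsetminus B$. There is at most one such triple, so $W$ contains at most five collinear triples. Altogether, at most nine triples in $W$ lie in a block. Hence one of the ten partitions of $W$ into two triples is as required.

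Finally, if $\supp(a)$ lies in no block, then it has at least three points, so that $x^a\in\fm^3\cap\bigcap_pP_{\{p\}}^2$. Thus $I=\bigcap_BP_B=I_\Delta$.
\end{proof}

\begin{theorem}\label{thm:design}
With {\rm Setup~\ref{setup:design}}, the following hold.
\begin{enumerate}[\rm (1)]
\item $v(R/I)=3$, and $v(R/I^k)=3k-1$ for all $k\ge2$.
\item $I$ has linear powers if and only if $\widetilde H_2(\Delta;K)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) A face with at most two points lies in at least two blocks, and a face with three points lies in exactly one. So $v(R/I)=3$ by Lemma~\ref{lem:basic}.(3).

Take two lines through a point $p$. Let $W$ consist of $p$ and two more points from each of them, and set $w:=\prod_{q\in W}x_q$. Every block misses at least two of these five points. Hence $\fm w\subseteq I^2$ by Lemma~\ref{lem:powers}. For a generator $u$ of $I$ and $k\ge2$, the monomial $wu^{k-2}$ has degree $3k-1$, and therefore $(I^k:wu^{k-2})=\fm$. Now apply Lemma~\ref{lem:basic}.(2).

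(2) If $\widetilde H_2(\Delta;K)\ne0$, then $H^3_\fm(R/I)_0\ne0$ by \ref{para:takayama}, and $\reg(I)\ge4$. Assume now that $\widetilde H_2(\Delta;K)=0$, and fix $k\ge1$. We must prove that $\reg(R/I^k)\le3k-1$.

Let $H^i_\fm(R/I^k)_a\ne0$, and let $G$ and $b$ be as in \ref{para:takayama}. Set $j:=i-|G|-1$ and $\Lambda:=\lk_{\Delta_b(I^k)}G$. Then $\widetilde H_j(\Lambda;K)\ne0$ and $|a|+i\le|b|+j+1$. It is therefore enough to derive a contradiction from
\begin{equation}\label{eq:large}
|b|\ge3k-1-j .
\end{equation}
The generators of $I^k$ have all exponents at most $k$. So, if $b_p\ge k$ for some $p$, then $\Lambda$ is void or a cone with apex $p$. Hence
\begin{equation}\label{eq:small}
b_p\le k-1\quad\text{for all }p\in V.
\end{equation}
Call a block $B$ \emph{heavy} if $b(V\smallsetminus B)\le k-1$, and a point $p$ \emph{heavy} if $|b|-b_p\le2k-1$. By Lemma~\ref{lem:powers}, the complex $\Delta_b(I^k)$ is generated by the heavy blocks, the heavy points and, in case $|b|\le3k-1$, the empty face.

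{\it Claim 1. We have $j\le1$.} Suppose that $j\ge3$, or that $j=2$ and $G\ne\emptyset$. If $F\in\Lambda$ has dimension at least $j-1$, then $F\cup G$ has at least three points, and so lies in a unique block. Thus, in degrees at least $j-1$, the chain complex of $\Lambda$ is the direct sum of those of the simplices $B\smallsetminus G$, for the heavy blocks $B\supseteq G$. This gives $\widetilde H_j(\Lambda;K)=0$.

Suppose next that $j=2$ and $G=\emptyset$. By hypothesis, a $2$-cycle of $\Lambda$ equals $\sum_B\partial y_B$, where $y_B$ is a $3$-chain on the block $B$. Distinct blocks have no triangle in common, so $\partial y_B=0$ whenever $B$ is not heavy. Hence the cycle is a boundary in $\Lambda$. This proves Claim~1.

{\it Claim 2. There are at most two heavy blocks. If there is at least one, then some point of $\supp(b)$ lies in all of them.} By Claim~1 and \eqref{eq:large}, we have $|b|\ge3k-2$. So every heavy block meets $\supp(b)$. If $B\ne B'$ are heavy, then
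\[
b(B\cap B')\ge|b|-2(k-1)\ge k .
\]
By \eqref{eq:small}, $B\cap B'$ contains two points of $\supp(b)$. Thus $B$ and $B'$ belong to different families, and Claim~2 follows.

By Claim 2, $\Lambda$ is a union of at most two simplices and some vertices, so $\widetilde H_1(\Lambda;K)=0$. Therefore $j\le0$ and $|b|\ge3k-1$. In view of \eqref{eq:small}, there is no heavy point. If some heavy block contains $G$, then $\Lambda$ is a cone over the point given by Claim~2, since $G\cap\supp(b)=\emptyset$. Otherwise $\Lambda$ is void, except when $G=\emptyset$ and $|b|=3k-1$. In that case $\Lambda=\{\emptyset\}$ and $j=-1$, which contradicts \eqref{eq:large}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Identify $V$ with $\Z/19\Z$. Let $\cL$ consist of the translates of $\{0,1,3,8\}$ and $\{0,4,10\}$. Let $\cT$ consist of the translates of $\{0,1,4\}$, $\{0,2,9\}$ and $\{0,5,11\}$. Up to sign, the differences within these five sets are
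\[
\{1,2,3,5,7,8\},\ \{4,6,9\}\qquad\text{and}\qquad\{1,3,4\},\ \{2,7,9\},\ \{5,6,8\}.
\]
Each of $1,\dots,9$ occurs once in each family, which gives condition (b) of Setup~\ref{setup:design}. Each member of $\cT$ has a pair on a three-point line and a pair on a four-point line, which gives (c). By Theorem~\ref{thm:design}, it remains to show that $\widetilde H_2(\Delta;K)=0$.

Write a $2$-cycle of $\Delta$ as $z+\sum_{B\in\cL}z_B$, where $z_B$ is a chain on the line $B$, and
\[
z=\sum_{i\in V}\big(\alpha_i[i,i+1,i+4]+\beta_i[i,i+2,i+9]+\gamma_i[i,i+5,i+11]\big).
\]
Let $\varphi(p,q)=-\varphi(q,p)$ be the coefficient of the oriented edge $[p,q]$ in $\partial z$. Then
\begin{align*}
\varphi(i,i+1)&=\alpha_i,&\varphi(i,i+3)&=\alpha_{i-1},&\varphi(i,i+4)&=-\alpha_i,\\
\varphi(i,i+2)&=\beta_i,&\varphi(i,i+7)&=\beta_{i-2},&\varphi(i,i+9)&=-\beta_i,\\
\varphi(i,i+5)&=\gamma_i,&\varphi(i,i+6)&=\gamma_{i-5},&\varphi(i,i+8)&=\gamma_{i+8}.
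\end{align*}
Every edge lies on exactly one line. So the part of $\partial z$ on a line $B$ is $-\partial z_B$, which is a cycle. In other words, $\sum_{q\in B\smallsetminus\{p\}}\varphi(p,q)=0$ for all $p\in B$.

For $B=\{i,i+4,i+10\}$, this says that $-\alpha_i=\gamma_{i-1}=-\beta_{i+10}$. Hence $\beta_i=\alpha_{i+9}$ and $\gamma_i=-\alpha_{i+1}$. For $B=\{i,i+1,i+3,i+8\}$, the points $p=i$ and $p=i+1$ give
\[
\alpha_i+\alpha_{i-1}+\gamma_{i+8}=0\quad\text{and}\quad-\alpha_i+\beta_{i+1}+\beta_{i-1}=0 .
\]
After substitution, and a shift of the index in the first equation, these become
\[
\alpha_{i+10}=\alpha_{i+1}+\alpha_i\quad\text{and}\quad\alpha_{i+10}=\alpha_i-\alpha_{i+8}\quad\text{for all }i.
\]
Thus $\alpha_{i+8}=-\alpha_{i+1}$, so $\alpha$ has period $14$. It also has period $19$, and hence is constant. The first equation now forces $\alpha=0$, in any characteristic. So $z=0$. Then each $z_B$ is a cycle on a simplex, and hence a boundary.
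\end{proof}

We turn to Theorem~\ref{thm:eventual}.

\begin{para}\label{para:fibre}
With Setup~\ref{setup}, let $I\neq 0$ be minimally generated by forms $f=f_1,f_2,\dots,f_m$ of degree $d\ge1$. Inside $\Frac(R)$, consider the field $L:=K(f_1/f,\dots,f_m/f)$ and the $L$-algebra $A$ generated by $x_1,\dots,x_n$. Thus $A$ is the coordinate ring of the generic fibre of the rational map defined by $I$. It is a standard graded domain over $L$. Since $(I^k)_{dk+l}=R_l\cdot(I^k)_{dk}$ for $l\ge0$, its components are
\begin{equation}\label{eq:fibre}
A_l=\{g/h: k\ge0,\ g\in(I^k)_{dk+l},\ 0\ne h\in(I^k)_{dk}\}.
\end{equation}
\end{para}

\begin{proposition}\label{prop:fibre}
With the notation of {\rm\ref{para:fibre}}, one has
\[
v(R/I^{k+1})\le v(I^k/I^{k+1})\le dk+v(A/fA)\quad\text{for all }k\gg0,
\]
where the last $v$-number is computed over $A$.
\end{proposition}

\begin{proof}
The first inequality holds because $I^k/I^{k+1}\subseteq R/I^{k+1}$. Set $l:=v(A/fA)$, and choose $z\in A_l$ such that $(fA:_Az)$ is prime. Its contraction
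\[
\fp:=\{q\in R: qz/f\in A\}
\]
is a homogeneous prime of $R$. Let $q_1,\dots,q_t$ be homogeneous generators of $\fp$. Taking a common denominator in \eqref{eq:fibre}, we find $e\ge0$ and $0\ne h\in(I^e)_{de}$ such that $g:=zh$ and all the $q_izh/f$ belong to $I^e$.

We claim that $(I^{k+1}:gf^{k-e})=\fp$ for every $k\ge e$. Indeed,
\[
q_i\,gf^{k-e}=f^{k-e+1}\cdot(q_izh/f)\in I^{k+1}.
\]
Conversely, let $q$ be a form with $qgf^{k-e}\in I^{k+1}$. Then $qz/f=qgf^{k-e}/(hf^{k-e+1})$ lies in $A$ by \eqref{eq:fibre}, so $q\in\fp$. This proves the claim. The element $gf^{k-e}$ lies in $I^k$ and has degree $dk+l$, so the second inequality follows.
\end{proof}

The linearity of fibres of maps given by linearly presented ideals is known, see Eisenbud--Ulrich \cite{EU}. We prove it in the form that we need.

\begin{lemma}\label{lem:linearfibre}
With the notation of {\rm\ref{para:fibre}}, if $I$ is linearly presented, then $A$ is a polynomial ring over $L$.
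\end{lemma}

\begin{proof}
Let $A'$ be the quotient of the polynomial ring $L[X_1,\dots,X_n]$ by the elements $\sum_i(f_i/f)\,s_i(X)$, where $(s_1,\dots,s_m)$ runs over the syzygies of $f_1,\dots,f_m$. By hypothesis, these relations are generated by linear forms. So $A'$ is a polynomial ring over $L$. We show that the surjection $\pi:A'\to A$ given by $X_p\mapsto x_p$ is injective.

The element $y:=f(X)$ of $A'$ is nonzero, as $\pi(y)=f$. The Koszul syzygies give $f_i(X)=(f_i/f)\,y$ in $A'$. Hence the map $L\to A'[1/y]$ and the map $R[1/f]\to A'[1/y]$, $x_p\mapsto X_p$, agree on $C:=K[f_1/f,\dots,f_m/f]$. They induce a surjection
\[
L\otimes_CR[1/f]\longrightarrow A'[1/y].
\]
Since $L=\Frac(C)$, the source is a localization of $R$. The composite with the map $A'[1/y]\to\Frac(R)$ induced by $\pi$ is the inclusion of this localization. So the latter map is injective. As $A'$ is a domain, $\pi$ is injective as well.
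\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eventual}]
(1) By Lemma~\ref{lem:linearfibre}, $f$ has a prime factor $\varpi$ in $A$, which is homogeneous of positive degree. Since $(fA:_Af/\varpi)=\varpi A$, we get $v(A/fA)\le d-1$. Proposition~\ref{prop:fibre} gives $v(R/I^k)\le dk-1$ for $k\gg0$. Moreover, $\reg(I^k)\ge dk$, because $I^k$ is generated in degree $dk$.

(2) We use the linear relation graph of Herzog--Qureshi, and a construction along a spanning tree of the kind that they use to bound depths of powers \cite[Sec.~3]{HQ}. Join distinct $p,q\in V$ by an edge if there is a monomial $e_{pq}$ of degree $d-1$ with $e_{pq}x_p,e_{pq}x_q\in I$. In this case, call the generators $e_{pq}x_p$ and $e_{pq}x_q$ adjacent. The syzygies of $I$ are generated by those between adjacent generators. So any two generators are connected by a chain of adjacent ones, for otherwise $I$ would be a direct sum of two nonzero ideals. Consequently, for each connected component $C$ of the graph, all generators of $I$ have the same degree $d_C$ in the variables indexed by $C$.

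Choose $C$ with $d_C\ge1$, and set $t:=\max\{|C|-1,1\}$. We construct a monomial $w$ of degree $dt-1$ such that $wx_p\in I^t$ for all $p\in C$. If $C=\{p\}$, divide any generator by $x_p$. Otherwise, list $C$ as $p_0,\dots,p_t$, where each $p_j$ with $j\ge1$ is joined to an earlier vertex $q_j$. Set
\[
w_1:=e_{p_1q_1}\quad\text{and}\quad w_j:=w_{j-1}\,e_{p_jq_j}\,x_{q_j}\ \text{ for }2\le j\le t .
\]
Then $\deg(w_j)=dj-1$, and $w_jx_{p_i}\in I^j$ for $0\le i\le j$. This is clear for $j=1$, and follows in general by induction from
\[
w_jx_{p_i}=(w_{j-1}x_{p_i})(e_{p_jq_j}x_{q_j})\ \text{ for }i<j,\qquad w_jx_{p_j}=(w_{j-1}x_{q_j})(e_{p_jq_j}x_{p_j}).
\]
So we may take $w:=w_t$.

Let $u$ be a generator of $I$, and $k\ge t$. The monomial $z:=wu^{k-t}$ has degree $dk-1$, and $zx_p$ is a generator of $I^k$ for each $p\in C$. Thus $z$ has degree $kd_C-1$ in the variables indexed by $C$. So no monomial in the other variables multiplies $z$ into $I^k$. Hence $(I^k:z)=(x_p:p\in C)$, and Lemma~\ref{lem:basic}.(2) completes the proof.
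\end{proof}

The ideal of Theorem~\ref{thm:counter} loses its excess on being squared. In the following construction, copies of it serve as coefficients of monomials that are integral over $(z_1^2,z_2^2,z_3^2)$. As a result, their squares are never needed.

\begin{proposition}\label{prop:Q}
Let $\fb$ be a monomial ideal in a polynomial ring $S$ over $K$. Assume that $\fb$ is generated in degree $3$, has a linear resolution, and satisfies $v(S/\fb)=3$. Let $\fb_1,\fb_2,\fb_3$ be its three copies in $R':=S\otimes_KS\otimes_KS$. In $R:=R'[z_1,z_2,z_3]$, set
\[
Q:=(z_1^2,z_2^2,z_3^2,z_1z_2z_3)+\sum_{1\le i<j\le3}z_iz_j\fb_i\fb_jR .
\]
Then, for every $k\ge1$, the following hold.
\begin{enumerate}[\rm (1)]
\item $(Q^{k}:z_1^2)=Q^{k-1}$.
\item $\reg(R/Q^k)=2k+5$.
\item $v(R/Q^k)=2k+6$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $a\in\N^3$, let $\fb(a)\subseteq R'$ be the product of those $\fb_i$ for which $a_i$ is odd. It equals their intersection, since the variables are disjoint. Set $\mathfrak z:=(z_1,z_2,z_3)$. We first show that
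\begin{equation}\label{eq:Q}
Q^k=\mathfrak z^{2k+1}+\sum_{|a|=2k}z^a\,\fb(a)R .
\end{equation}
A monomial $z^a$ of degree $2k+1$ has one or three odd exponents. Accordingly, it is a multiple of $k$ squares, or is $z_1z_2z_3$ times $k-1$ squares. So it lies in $Q^k$. If $|a|=2k$, then $z^a$ is a product of $k$ squares, or is $z_iz_j$ times $k-1$ squares with $i\ne j$. So $z^a\fb(a)\subseteq Q^k$. Conversely, a product of $k$ monomial generators of $Q$ has the form $z^au$ with $u\in R'$ and $|a|\ge2k$. If $|a|=2k$ and $a_i$ is odd, then some factor lies in $z_iz_j\fb_i\fb_j$ for some $j$, so that $u\in\fb_i$. This proves \eqref{eq:Q}, and (1) is an immediate consequence.

(2) The module $R/Q^k$ is finite over $R'$. Since local cohomology is independent of the base ring, its regularity can be computed over $R'$. By \eqref{eq:Q}, as an $R'$-module it is the direct sum of the $R'(-|a|)$ with $|a|<2k$, and the $(R'/\fb(a))(-2k)$ with $|a|=2k$. In the second group, $\fb(a)$ is either $R'$ or some $\fb_i\fb_j$ with $i\neq j$, and the latter case occurs. The tensor product of the resolutions of $\fb_i$ and $\fb_j$ is a linear resolution of $\fb_i\fb_j$. So $\reg(R'/\fb_i\fb_j)=5$, and (2) follows.

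(3) Let $w=z^au$ be a monomial, with $u\in R'$, such that $(Q^k:w)$ is prime. This prime contains $\mathfrak z$. By \eqref{eq:Q}, $|a|$ is $2k-1$ or $2k$.

Suppose that $|a|=2k-1$. Then $u\in\fb(a+e_j)$ for $j=1,2,3$, where the $e_j$ are the unit vectors. For each $i$, one of the vectors $a+e_j$ has an odd $i$th entry. Hence $u\in\fb_1\fb_2\fb_3$, and $\deg(w)\ge2k+8$.

For any monomial $z^au$ with $|a|=2k$, we have $(Q^k:z^au)=\mathfrak z+(\fb(a):_{R'}u)R$. This is prime if and only if $\fb(a)=\fb_i\fb_j$ for some $i\neq j$ and $(\fb_i\fb_j:u)$ is prime. By Lemma~\ref{lem:basic}.(4), the least degree of such a $u$ is $3+3$. Therefore $v(R/Q^k)=2k+6$.
\end{proof}

Theorem~\ref{thm:gap} now follows by adding copies of $Q$. The decomposition \eqref{eq:tensor} below is the monomial case of one used by H\`a--Trung--Trung \cite{HTT}. See also Ficarra--Marques \cite{FM} for $v$-numbers of powers of sums.

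\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Apply Proposition~\ref{prop:Q} to the ideal of Theorem~\ref{thm:counter}. Denote the ambient ring of $Q$ by $R_1$, and set $G_k:=Q^k/Q^{k+1}$. We claim that
\begin{equation}\label{eq:G}
v(G_k)=2k+8\quad\text{and}\quad\reg(G_k)=2k+7\quad\text{for all }k\ge0 .
\end{equation}
The first equality follows from Lemma~\ref{lem:strand} and Proposition~\ref{prop:Q}. The second is clear for $k=0$. For $k\ge1$, it follows from the exact sequence $0\to G_k\to R_1/Q^{k+1}\to R_1/Q^k\to0$, whose last two terms have regularities $2k+7$ and $2k+5$.

Let $R$ be the tensor product over $K$ of $s$ copies of $R_1$, and let $J\subseteq R$ be the sum of the $s$ copies of $Q$. The $J$-adic order of a monomial $u_1\otimes\cdots\otimes u_s$ is the sum of the $Q$-adic orders of the $u_i$. Therefore
\begin{equation}\label{eq:tensor}
J^k/J^{k+1}\cong\bigoplus_{k_1+\dots+k_s=k}G_{k_1}\otimes_K\dots\otimes_KG_{k_s}.
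\end{equation}
For the same reason, $(J^{k+1}:z_1^2)=J^k$ for all $k\ge0$, where $z_1$ is taken from the first copy.

Regularity is additive on tensor products over $K$, and so is the $v$-number here, by Lemma~\ref{lem:basic}.(5). The $v$-number of a finite direct sum is the minimum of those of the summands, because a prime which is a finite intersection of ideals equals one of them. Thus \eqref{eq:G} and \eqref{eq:tensor} yield
\[
v(J^k/J^{k+1})=2k+8s\quad\text{and}\quad\reg(J^k/J^{k+1})=2k+7s\quad\text{for all }k\ge0 .
\]
By Lemma~\ref{lem:strand}, $v(R/J^{k+1})=2k+8s$.

Finally, $\reg(R/J^{k+1})=2k+7s$ by induction on $k$. The case $k=0$ has just been proved. For $k\ge1$, the outer terms of $0\to J^k/J^{k+1}\to R/J^{k+1}\to R/J^k\to0$ have regularities $2k+7s$ and $2k+7s-2$, so the middle term has regularity $2k+7s$. Since $\reg(J^{k+1})=\reg(R/J^{k+1})+1$, both formulas follow.
\end{proof}

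\section{Examples}\label{sec:examples}

We begin with a counterexample to Conjecture~\ref{conj} which is smaller than that of Theorem~\ref{thm:counter}, but depends on the characteristic.

\begin{example}\label{ex:nine}
Let $R=K[x_1,\dots,x_9]$. Let $I$ be generated by the $60$ squarefree cubic monomials whose supports appear in neither of the lists
\begin{align*}
\cL&:\ 124,\ 378,\ 569,\ 139,\ 257,\ 468,\ 167,\ 289,\ 345,\ 158,\ 236,\ 479;\\
\cT&:\ 123,\ 469,\ 578,\ 147,\ 268,\ 359,\ 156,\ 279,\ 348,\ 189,\ 245,\ 367.
\end{align*}
Then the following hold.
\begin{enumerate}[\rm (1)]
\item $v(R/I)=3$.
\item $I$ has linear powers if and only if $\chr K\ne2$.
\end{enumerate}
\end{example}

\begin{proof}
The lists are disjoint, and each consists of the lines of an affine plane of order three. So Setup~\ref{setup:design} applies. The links in $\Delta$ of the vertices $1,\dots,9$ are the cycles
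\begin{gather*}
24765893,\quad14579863,\quad78459126,\quad12538697,\quad69342781,\\
59482371,\quad38529416,\quad37519264,\quad56472813 .
\end{gather*}
Hence $\Delta$ is a connected closed surface. Its Euler characteristic $9-36+24$ is odd, so it is not orientable. Thus $\widetilde H_2(\Delta;K)=0$ exactly when $\chr K\ne2$. Both assertions now follow from Theorem~\ref{thm:design}.
\end{proof}

Proposition~\ref{prop:Q} makes no assumption on the higher powers of $\fb$. This gives a smaller counterexample to Question~\ref{ques} as well.

\begin{example}\label{ex:rp2}
Suppose that $\chr K\ne2$. Let $\fb$ be the Stanley--Reisner ideal of the six-vertex triangulation of the real projective plane. Then the ideal $Q$ of Proposition~\ref{prop:Q} involves $21$ variables, and $v(R/Q^k)=\reg(Q^k)=2k+6$ for all $k\ge1$.
\end{example}

\begin{proof}
It is well known that $\fb$ is generated by ten cubics, and has a linear resolution when $\chr K\ne2$, see, e.g., \cite{St}. Every pair of vertices lies in two triangles, so $v(S/\fb)=3$ by Lemma~\ref{lem:basic}.(3). Hence Proposition~\ref{prop:Q} applies.
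\end{proof}

The last example shows that Theorem~\ref{thm:eventual} needs the linear presentation, and that its second part needs the ideal to be monomial.

\begin{example}\label{ex:hyp}
Let $d\ge2$ and $k\ge1$.
\begin{enumerate}[\rm (1)]
\item If $R=K[x,y]$ and $I=(x^d,y^d)$, then $v(R/I^k)=dk+d-2>dk-1$.
\item If $I=(f)$ for an irreducible form $f$ of degree $d$, then $I$ has linear powers, and $v(R/I^k)=dk-d<dk-1$.
\end{enumerate}
\end{example}

\begin{proof}
In (1), the only associated prime is $\fm$, and the socle of $R/I^k$ is spanned by the $x^{di-1}y^{dj-1}$ with $i,j\ge1$ and $i+j=k+1$. In (2), $(f^k):g$ is prime if and only if $f^{k-1}$ is the exact power of $f$ dividing $g$.
\end{proof}

\begin{remark}
Two refinements are not decided by our results. First, the ideals of Theorem~\ref{thm:design} violate the formula of Conjecture~\ref{conj} only at $k=1$. We do not know whether it can fail for some $k$ with $2\le k\le n-2$. Second, the ideals of Theorem~\ref{thm:gap} are not generated in a single degree. We do not know whether Question~\ref{ques} also fails for such ideals. By Theorem~\ref{thm:eventual}, a counterexample of that kind could not be linearly presented.
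\end{remark}

\end{document}
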